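\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Cmax}{C^\ast_{\max}}
\newcommand{\ralg}{\rtimes_{\mathrm{alg}}}

\title[The maximal Roe algebra of a coarse quotient]{A short proof of the crossed product formula for the maximal Roe algebra of a coarse quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a coarsely discontinuous action of a countable group $G$ on a discrete metric space $X$ of bounded geometry, Higginbotham and Weighill proved that $\Cmax(X_G)/\K \cong (\Cmax(X)/\K) \rtimes G$, where $X_G$ is the coarse quotient and $\K$ is the ideal of compact operators. We give a short proof of this theorem. In suitable coordinates the canonical map sums a function over the fibres of a map of sets, and that map is a bijection up to finite sets. We also show that the formula characterizes coarsely discontinuous actions, and we recover its reduced version when $X$ has Property A and $G$ is amenable.
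\end{abstract}

\maketitle

\section{Introduction}
When a group acts freely and properly discontinuously on a topological space, the graphs of its elements are disjoint and well separated. This is why operator algebras on the quotient can be described by crossed products. In coarse geometry the graphs have to be thickened, and one can only ask that they be disjoint outside a bounded set. This paper shows how directly that condition leads to a crossed product.

The maps appropriate to coarse geometry are the \textbf{large scale continuous} ones, meaning that for each $R$ there is an $S$ such that points at distance at most $R$ have images at distance at most $S$. Given an action of a group $G$ on a metric space $X$ by such maps, Higginbotham and Weighill \cite{HW} defined a coarse quotient $X_G$ by making every element of $G$ close to the identity. For finitely generated groups this is the warped space of Roe \cite{RoeWarped}.

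The maximal Roe algebra $\Cmax(X)$ is due to Gong, Wang and Yu \cite{GWY}. Oyono-Oyono and Yu \cite[Proposition 2.8]{OY} showed that for a box space it is a crossed product modulo the compact operators $\K$. The main theorem of \cite{HW} generalizes this. If $X$ is discrete and of bounded geometry, $G$ is countable and the action is coarsely discontinuous, then there is a short exact sequence
\begin{equation}\label{ses}
0 \to \K \to \Cmax(X_G) \to (\Cmax(X)/\K) \rtimes_\alpha G \to 0 .
\end{equation}
The proof in \cite{HW} constructs a homomorphism in each direction. The first uses multipliers of the maximal completion and the exactness of the full crossed product. For the second, an operator is cut into pieces indexed by $G$, a separate argument shows that the pieces are unique modulo $\K$, and the resulting map has to be checked to be multiplicative.

Two later papers treat warped cones, which are not discrete. Winkel \cite[Lemma 11.8]{Winkel} obtained an isomorphism with an algebraic crossed product modulo operators of bounded support. De Laat, Vigolo and Winkel \cite{LVW} proved that the canonical map is surjective for quite general warped spaces. They then analysed its kernel for cones with the operator norm localization property, and deduced the analogue of \eqref{ses}. We follow these two papers in proving an algebraic isomorphism first, and we follow Winkel in dividing by operators of bounded support.

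Our simplification is to replace both the decomposition and the analysis of the kernel by one statement about sets. Call $N_R(g) = \{(x,y) \mid d(x,gy) \leq R\}$ a tube. Elements of the algebraic crossed product are bounded functions on a finite \emph{disjoint union} of tubes, and finite propagation operators on $X_G$ are bounded functions on the \emph{union} of the same tubes. The two sets differ in only finitely many points, so modulo finitely supported functions the two $\ast$-algebras are the same. The two sides of the theorem are then the enveloping $C^\ast$-algebra of a single $\ast$-algebra. No inverse map is constructed, and no multipliers, exactness or norm localization are needed. Viewing operators as bounded functions on controlled sets is standard; it underlies the coarse groupoid of \cite{STY}.

The proof consists of Lemmas \ref{envelope}, \ref{tubes} and \ref{almost} and the argument for Theorem \ref{main}. It uses no result of \cite{HW}. The geometric fact in Lemma \ref{almost} also lies behind the uniqueness argument of \cite{HW}, and Proposition \ref{converse} shows that it is equivalent to the conclusion of the theorem. We end by recovering the reduced form of \eqref{ses} from \cite{HW}.

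\section{Preliminaries}
\subsection{Coarse structures}
A \textbf{coarse structure} on a set $X$ is a collection of subsets of $X \times X$, called \textbf{controlled}, which contains the diagonal and is closed under subsets, finite unions, and inverses and compositions of relations \cite{Roe}. The controlled sets of a metric space are those on which the metric is bounded. Coarse structures are equivalent to the large scale structures used in \cite{HW}: a family $\mathcal{U}$ is uniformly bounded exactly when $\bigcup_{U \in \mathcal{U}} U \times U$ is controlled \cite{DH}.

Throughout, $(X,d)$ is a discrete metric space of \textbf{bounded geometry}, which means that for each $R$ the balls of radius $R$ have uniformly bounded cardinality. In particular, bounded subsets of $X$ are finite.

\subsection{Enveloping $C^\ast$-algebras}
A $C^\ast$-algebra $Q$ \textbf{envelops} a $\ast$-algebra $A$ if it comes with a $\ast$-homomorphism $\iota: A \to Q$ with dense image such that $\|\pi(a)\| \leq \|\iota(a)\|$ for all $a \in A$ and all $\ast$-representations $\pi$ of $A$ on Hilbert spaces. Then $\|\iota(a)\| = \sup_\pi \|\pi(a)\|$, so $Q$ is determined by $A$, and isomorphisms of $\ast$-algebras induce isomorphisms of their enveloping algebras.

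For an action $\alpha$ of a group $G$ on $A$, the \textbf{algebraic crossed product} $A \ralg G$ consists of the finite sums $\sum_g a_g \delta_g$, with
$$
(a\delta_g)(b\delta_h) = a\,\alpha_g(b)\,\delta_{gh}, \qquad (a\delta_g)^\ast = \alpha_{g^{-1}}(a^\ast)\,\delta_{g^{-1}} .
$$
For a $C^\ast$-algebra $Q$, the \textbf{full crossed product} $Q \rtimes_\alpha G$ is by definition the enveloping algebra of $Q \ralg G$, and it contains $Q \ralg G$ \cite[Section 4.1]{BO}. The following lemma is standard.

\begin{Lemma}\label{envelope}
If $G$ acts on $A$ and $Q$ envelops $A$, then $Q \rtimes_\alpha G$ envelops $A \ralg G$.
\end{Lemma}
\begin{proof}
The map $a\delta_g \mapsto \iota(a)\delta_g$ has dense image. Let $\pi$ be a representation of $A \ralg G$. Since $b \mapsto \pi(b\delta_e)$ is a representation of $A$,
$$
\|\pi(a\delta_g)\|^2 = \|\pi(aa^\ast\delta_e)\| \leq \|\iota(a)\|^2 .
$$
So $\iota(a)\delta_g \mapsto \pi(a\delta_g)$ is well defined, and extends by continuity in each coefficient to a representation of $Q \ralg G$. Every such representation is contractive for the norm of $Q \rtimes_\alpha G$.
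\end{proof}

\section{Group actions and $X_G$}
From now on $G$ is a countable group acting on $X$ \textbf{by coarse equivalences}, that is, by large scale continuous bijections.

\begin{Definition}[\cite{HW}]
The space $X_G$ is the set $X$ with the smallest coarse structure containing the controlled sets of $X$ and the graphs $\{(gy,y) \mid y \in X\}$ for $g \in G$.
\end{Definition}

For $g \in G$, $R \geq 0$ and a finite set $F \subseteq G$, define the \textbf{tube} $N_R(g)$ and the set $N_R(F)$ by
$$
N_R(g) = \{ (x,y) \mid d(x,gy) \leq R \}, \qquad N_R(F) = \bigcup_{g \in F} N_R(g).
$$
The next lemma corresponds to the description of $X_G$ by stars of covers in \cite[Section 3]{HW}.

\begin{Lemma}\label{tubes}
The controlled sets of $X_G$ are the subsets of the sets $N_R(F)$.
\end{Lemma}
\begin{proof}
The generators are the graphs $N_0(g)$ and the subsets of the sets $N_R(e)$, so each $N_R(g) = N_R(e) \circ N_0(g)$ is controlled. Conversely, given $g$ and $R$, choose $S$ such that $d(x,y) \leq R$ implies $d(g^{\pm 1}x, g^{\pm 1}y) \leq S$. Then for every $h \in G$,
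$$
N_R(g)^{-1} \subseteq N_S(g^{-1}), \qquad N_R(g) \circ N_R(h) \subseteq N_{R+S}(gh).
$$
Hence the subsets of the sets $N_R(F)$ form a coarse structure, and it contains the generators.
\end{proof}

The rows and columns of $N_R(g)$ are the sets $g^{-1}B(x,R)$ and $B(gy,R)$. So each $N_R(F)$ has a bounded number of points in every row and column. A countably generated coarse structure is metrizable \cite[Theorem 2.55]{Roe}, and therefore $X_G$ is again a metric space of bounded geometry. We will not need to refer to its metric.

\section{Coarsely discontinuous actions}
We use the metric form of the definition, as given in \cite[Section 4]{HW}.

\begin{Definition}
The action is \textbf{coarsely discontinuous} if $\{ x \mid d(x,gx) \leq R \}$ is bounded, and hence finite, for all $g \neq e$ and all $R \geq 0$.
\end{Definition}

\begin{Example}
For the action of $\mathbb{Z}/2\mathbb{Z}$ on $\mathbb{Z}$ by reflection, the tubes are the strips $|x-y| \leq R$ and $|x+y| \leq R$. They meet in a finite diamond around the origin.
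\end{Example}

\begin{Lemma}\label{almost}
Suppose the action is coarsely discontinuous. For every finite $F \subseteq G$ and every $R \geq 0$, the map
$$
q: \bigsqcup_{g \in F} N_R(g) \to N_R(F), \qquad q(g,x,y) = (x,y),
$$
is a bijection after removing a finite set $D$ from the target and the finite set $q^{-1}(D)$ from the source.
\end{Lemma}
\begin{proof}
Let $D$ be the set of points lying in more than one of the tubes. If $(x,y) \in N_R(g) \cap N_R(h)$ with $g \neq h$, then $z = gy$ satisfies $d(z, hg^{-1}z) \leq 2R$. This leaves finitely many choices of $z$, hence of $y = g^{-1}z$ and of $x \in B(z,R)$. So $D$ is finite, and the other fibres of $q$ are single points.
\end{proof}

\section{The maximal Roe algebra}
Let $H$ be a separable Hilbert space of infinite dimension, and write operators on $\ell^2(X) \otimes H$ as matrices $(T_{x,y})$ with entries in $B(H)$. The \textbf{support} of $T$ is $\{(x,y) \mid T_{x,y} \neq 0\}$. Let $Y$ stand for $X$ or $X_G$, and let $C[Y]$ be the $\ast$-algebra of bounded operators with compact entries whose support is controlled in $Y$. Its operator norm closure is the \textbf{Roe algebra} $C^\ast(Y)$.

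\begin{Definition}[\cite{GWY}]
The \textbf{maximal Roe algebra} $\Cmax(Y)$ is the enveloping $C^\ast$-algebra of $C[Y]$. (It exists for every metric space of bounded geometry.)
\end{Definition}

The finitely supported matrices with compact entries form an ideal $I$ in both $C[X]$ and $C[X_G]$. It is the directed union of the $C^\ast$-algebras $\K(\ell^2(Z) \otimes H)$ over finite $Z \subseteq X$, so it has only one $C^\ast$-norm. Its closure in $\Cmax(Y)$ is therefore a copy of the compact operators, which we denote by $\K$. A representation of $C[Y]$ vanishing on $I$ extends to a representation of $\Cmax(Y)$ vanishing on $\K$. Thus
\begin{equation}\label{corona}
\Cmax(Y)/\K \ \text{ envelops } \ C[Y]/I .
\end{equation}

For a set $\Omega$, let $\ell^\infty(\Omega)$ be the space of bounded functions $\Omega \to \K(H)$, and let $c_{00}(\Omega)$ be the subspace of finitely supported ones. Suppose $E \subseteq X \times X$ has at most $n$ points in every row and column. For $t \in \ell^\infty(E)$, extended by zero, and $v = (v_y) \in \ell^2(X) \otimes H$, the Cauchy--Schwarz inequality gives
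$$
\sum_x \Big\| \sum_y t(x,y) v_y \Big\|^2 \leq n \|t\|_\infty^2 \sum_{(x,y) \in E} \|v_y\|^2 \leq n^2 \|t\|_\infty^2 \|v\|^2 .
$$
So if $E$ is controlled in $Y$, the elements of $C[Y]$ supported in $E$ are exactly the functions in $\ell^\infty(E)$.

Finally, let $M_g$ be the unitary which sends the summand $H$ at $y$ identically onto the summand at $gy$, and put $\alpha_g(T) = M_g T M_g^\ast$. Then
\begin{equation}\label{entries}
(TM_g)_{x,y} = T_{x,gy}, \qquad \alpha_g(T)_{gx,gy} = T_{x,y} .
\end{equation}
Since each $g$ is large scale continuous, $\alpha$ is an action on $C[X]$. It preserves $I$, so it induces actions on $C[X]/I$ and $\Cmax(X)/\K$.

\begin{Theorem}[Theorem 5.2 in \cite{HW}]\label{main}
Suppose the countable group $G$ acts by coarse equivalences on the discrete bounded geometry metric space $X$, and that the action is coarsely discontinuous. Then $[T]\delta_g \mapsto [TM_g]$, for $T \in C[X]$ and $g \in G$, extends to a $\ast$-isomorphism
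$$
(\Cmax(X)/\K) \rtimes_\alpha G \ \cong \ \Cmax(X_G)/\K .
$$
\end{Theorem}
\begin{proof}
By \eqref{entries}, $T$ is supported in $N_R(e)$ if and only if $TM_g$ is supported in $N_R(g)$. As $g \mapsto M_g$ is a unitary representation implementing $\alpha$, we have a $\ast$-homomorphism
$$
\sigma: C[X] \ralg G \to C[X_G], \qquad \sigma\Big(\sum_g T_g \delta_g\Big) = \sum_g T_g M_g .
$$

Fix a finite set $F \subseteq G$ and $R \geq 0$, and let $\Omega = \bigsqcup_{g \in F} N_R(g)$. Record a sum $\sum_{g \in F} T_g\delta_g$, with every $T_g$ supported in $N_R(e)$, as the function $(g,x,y) \mapsto (T_gM_g)_{x,y}$ on $\Omega$. This identifies the space of such sums with $\ell^\infty(\Omega)$, and those lying in $I \ralg G$ with $c_{00}(\Omega)$. In these coordinates $\sigma$ sums a function over the fibres of $q: \Omega \to N_R(F)$. By Lemma \ref{almost}, $q$ is a bijection outside finite sets, so $\sigma$ induces a bijection
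$$
\ell^\infty(\Omega)/c_{00}(\Omega) \ \longrightarrow \ \ell^\infty(N_R(F))/c_{00}(N_R(F)) .
$$

As $F$ and $R$ grow, the spaces on the left increase to $(C[X]/I) \ralg G$, and by Lemma \ref{tubes} those on the right increase to $C[X_G]/I$. So $\sigma$ induces a $\ast$-isomorphism
$$
(C[X]/I) \ralg G \ \cong \ C[X_G]/I .
$$
By \eqref{corona} and Lemma \ref{envelope}, the enveloping $C^\ast$-algebras of the two sides are $(\Cmax(X)/\K) \rtimes_\alpha G$ and $\Cmax(X_G)/\K$.
\end{proof}

This establishes the exact sequence \eqref{ses}. The hypothesis on the action cannot be weakened.

\begin{Proposition}\label{converse}
Let $G$ act on $X$ by coarse equivalences. If the conclusion of Theorem \ref{main} holds, then the action is coarsely discontinuous.
\end{Proposition}
\begin{proof}
Let $g \neq e$, $R \geq 0$ and $Z = \{x \mid d(x,gx) \leq R\}$. Let $P$ be the diagonal matrix with a fixed rank one projection at the points of $Z$ and zero elsewhere. It is supported in $N_0(e) \cap N_R(g)$, so both $P$ and $PM_g^\ast$ lie in $C[X]$. The isomorphism sends $[P]\delta_e - [PM_g^\ast]\delta_g$ to zero, and hence $P \in \K$. Applying the canonical map $\Cmax(X) \to C^\ast(X)$ shows that $P$ is a compact operator, so $Z$ is finite.
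\end{proof}

We turn to the reduced version, which is separate from the proof above. A bounded geometry discrete metric space $Y$ has \textbf{Property A} if and only if the following holds \cite{HR}. For every controlled set $E$ and $\varepsilon > 0$ there are probability measures $(\xi_x)_{x \in Y}$ on $Y$ such that $\|\xi_x - \xi_y\|_1 \leq \varepsilon$ for all $(x,y) \in E$ and the set $\{(z,x) \mid \xi_x(z) \neq 0\}$ is controlled. The next result and its averaging proof are from \cite[Proposition 3.1]{RoeWarped} and \cite[Section 5]{HW}; we write the argument in terms of tubes.

\begin{Proposition}\label{propA}
If $X$ has Property A and $G$ is amenable, then $X_G$ has Property A.
\end{Proposition}
\begin{proof}
Fix $N_R(F)$ and $\varepsilon > 0$. Take a nonempty finite $L \subseteq G$ with $|Lg \,\triangle\, L| \leq \varepsilon |L|$ for all $g \in F$. The set $\{(kx,ky) \mid k \in L,\ d(x,y) \leq R\}$ is controlled in $X$. Choose measures $\xi_x$ for this set and $\varepsilon$, with $\xi_x$ supported in $B(x,S)$ for a fixed $S$, and put
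$$
\eta_x = \frac{1}{|L|} \sum_{k \in L} \xi_{kx} .
$$
If $\eta_x(z) \neq 0$ then $(z,x) \in N_S(L)$, which is controlled in $X_G$. If $(x,y) \in N_R(g)$ with $g \in F$, then
$$
\|\eta_x - \eta_y\|_1 \leq \|\eta_x - \eta_{gy}\|_1 + \|\eta_{gy} - \eta_y\|_1 \leq \varepsilon + \frac{|Lg \,\triangle\, L|}{|L|} \leq 2\varepsilon .
$$
By Lemma \ref{tubes}, this proves Property A for $X_G$.
\end{proof}

\begin{Corollary}[\cite{HW}]
In the setting of Theorem \ref{main}, suppose that $X$ has Property A and $G$ is amenable. Then there is a short exact sequence
$$
0 \to \K \to C^\ast(X_G) \to (C^\ast(X)/\K) \rtimes_{r,\alpha} G \to 0 .
$$
\end{Corollary}
\begin{proof}
For a uniformly discrete bounded geometry metric space $Y$ with Property A, the canonical map $\Cmax(Y) \to C^\ast(Y)$ is an isomorphism \cite[Proposition 1.3]{SW}. This applies to $X$ and, by Proposition \ref{propA}, to $X_G$, since adding $1$ to all nonzero distances does not change the controlled sets. Full and reduced crossed products by an amenable group coincide \cite[Theorem 4.2.6]{BO}. So the sequence is \eqref{ses}.
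\end{proof}

\end{document}
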